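\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newcommand{\fotwo}{\ensuremath{\mathbf{FO}^2}\xspace}
\newcommand{\ctwo}{\ensuremath{\mathbf{C}^2}\xspace}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\exit}{\mathrm{out}}
\newcommand{\entry}{\mathrm{in}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{Model Enumeration of Two-Variable Counting Logic with Optimal Delay Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the problem of listing all models of a fixed sentence $\Gamma$ of two-variable logic with counting (\ctwo) over a domain of size $n$. Without counting quantifiers, Meng et al.\ achieved delay $\widetilde O(n^2)$, essentially the cost of writing a model from scratch. If each model is instead obtained by editing its predecessor, the delay is at least $b_\Gamma(n)$, the least $b$ such that in some order of the models consecutive ones differ in at most $b$ atoms. We prove that this bound is attained for every \ctwo sentence: after polynomial preprocessing and in polynomial space, the models can be enumerated with worst-case delay $O(b_\Gamma(n))$. In particular, constant delay is possible exactly when the models admit a Gray code. We also obtain delay $O(n^2)$ for all of \ctwo with no preprocessing.
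\end{abstract}

\begin{IEEEkeywords}
model enumeration, counting quantifiers, delay complexity, Gray codes.
\end{IEEEkeywords}

\section{Introduction}

A first-order sentence $\Gamma$ describes a family of labeled structures, such as regular graphs, colorings or matchings. The \emph{model enumeration problem} asks for each model of $\Gamma$ over $[n]=\{1,\dots,n\}$ exactly once. The sentence is fixed, and the cost is the \emph{delay}, the worst-case time between two outputs, as a function of $n$.

Meng, Pu, Niu, Wang, Wang and Ku\v{z}elka~\cite{meng} proved that every sentence of the two-variable fragment \fotwo, with or without equality, can be enumerated with delay $\widetilde O(n^2)$. They left open the extension to richer fragments such as \ctwo, which adds counting quantifiers. Their bound is almost optimal if every model is written out afresh.

In combinatorial generation, however, one usually keeps a single object in memory and edits it~\cite{ehrlich,mutze}. We call such an algorithm \emph{in place}. Its delay can be far below $n^2$, and how far depends on the sentence.

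\begin{definition}
The \emph{change complexity} $b_\Gamma(n)$ is the least positive integer $b$ such that the models of $\Gamma$ over $[n]$ can be listed, without repetition, so that consecutive models differ in at most $b$ ground atoms.
\end{definition}

\begin{example}
For graphs without isolated vertices, the working example of~\cite{meng}, we will see that $b_\Gamma(n)=O(1)$. For $\forall x\forall y:E(x,y)\leftrightarrow Q(x)$ we have $b_\Gamma(n)=n+1$, since flipping one $Q$-atom flips a row of $E$. For $\forall x\forall y:E(x,y)\leftrightarrow\exists x\,Q(x)$ we have $b_\Gamma(n)=\Theta(n^2)$, since the model with $Q$ empty is far from all others.
\end{example}

No in-place algorithm has delay below $b_\Gamma(n)$, whatever its preprocessing. This obstruction is purely combinatorial: it does not account for finding a good order or for computing the next edit. We show that it is the only obstruction.

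\subsection{Our Contributions}

Our main result determines the optimal delay of every \ctwo sentence, up to a factor that depends only on the sentence.

\begin{theorem}\label{thm:main}
For every \ctwo sentence $\Gamma$ there is a deterministic algorithm that, given $n$, enumerates the models of $\Gamma$ over $[n]$ in place with delay $O(b_\Gamma(n))$. Its preprocessing time and space are polynomial in $n$. Every in-place algorithm has delay $\Omega(b_\Gamma(n))$.
\end{theorem}

The theorem is new already for \fotwo. It concerns the models of $\Gamma$ itself. This matters because the auxiliary predicates of a normal form can change the distances between models.

\begin{corollary}\label{cor:const}
The models of a \ctwo sentence can be enumerated in place with constant delay, after polynomial preprocessing, if and only if $b_\Gamma$ is bounded. For each fixed $k$, this is the case for $k$-regular graphs and for graphs of minimum degree at least $k$.
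\end{corollary}

Since $b_\Gamma(n)=O(n^2)$, Theorem~\ref{thm:main} gives quadratic delay for all of \ctwo. A much simpler argument gives that bound without preprocessing. It settles the fixed-parameter tractability question of~\cite{meng} for \ctwo.

\begin{theorem}\label{thm:quad}
The models of a \ctwo sentence $\Gamma$ over $[n]$ can be enumerated with delay $O(n^2)$, including the time to the first output, and in space $O(n^2)$. The constants are computable from $\Gamma$.
\end{theorem}

To prove Theorem~\ref{thm:main}, we partition the models into cells and show that each cell is connected by edits of constant size (Section~\ref{sec:config}). We then join the cells into a tree by edits of size $O(b_\Gamma(n))$ (Section~\ref{sec:tree}). A cell may have exponentially many children, attached at widely separated members, and the main difficulty is to find them in time (Section~\ref{sec:locate}). Finally we traverse the resulting spanning tree of the models (Section~\ref{sec:alg}).

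\subsection{Related Work}

Model counting is polynomial in $n$ for \fotwo~\cite{beame}, for \ctwo~\cite{kuzelka}, and with modulo counting quantifiers~\cite{sun}. Sampling is polynomial for \ctwo~\cite{wang}. Zou et al.~\cite{zou} recently sampled \ctwo models in time $O(n^2)$ after polynomial preprocessing. Backtracking through their tables would also enumerate with delay $O(n^2)$ after that preprocessing. Our residual words are a version of their summaries and of the auxiliary configurations of~\cite{meng}. Theorem~\ref{thm:quad} combines the search of~\cite{meng} with a theorem of Kopczy\'nski and Tan~\cite{kt}.

Constant-delay Gray codes go back to Ehrlich~\cite{ehrlich}; see~\cite{mutze} for a survey. The result closest in spirit to Corollary~\ref{cor:const} is due to Amarilli and Monet~\cite{am}: a regular language that can be ordered with bounded edit distance can be enumerated with bounded delay. For graphs with given degrees, recent preprints establish Gray codes by single switches~\cite{by,baggett}. Thus, for regular graphs, what Corollary~\ref{cor:const} adds is the algorithm.

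We use several standard tools: reverse search~\cite{af}, precomputed tables for small subproblems~\cite{four}, and the traversal behind the Hamiltonicity of the cube of a tree~\cite{sekanina,karaganis}, together with an output queue as in Uno~\cite{uno}. Our repair proposition is analogous to the finiteness of Markov bases~\cite{ds}.

\section{Preliminaries}

\subsection{Logic and Machine Model}

The logic \ctwo has two variables, equality, unary and binary predicates, and the quantifiers $\exists^{\ge k}$. We fix a sentence $\Gamma$ and assume $n\ge2$. Constants hidden in $O(\cdot)$ depend only on $\Gamma$.

We use a unit-cost RAM with words of $O(\log n)$ bits. (The logarithmic factors in~\cite{meng} come from charging for arithmetic.) An in-place algorithm has one output register per ground atom, and signals whenever these registers hold the next model. In Theorem~\ref{thm:main}, the first model is written during preprocessing.

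\subsection{Types, Cells and Systems}

As in~\cite{meng}, a \emph{1-type} fixes the atoms on one element, and a \emph{2-type} fixes the atoms that involve both of two distinct elements. Let $B$ be the set of 2-types and $\bar\pi$ the reverse of $\pi\in B$. A structure $M$ is an array with 1-types $M(v,v)$ and 2-types $M(u,v)=\overline{M(v,u)}$. The \emph{row} of $v$ is $M(v,\cdot)$. The distance $d(M,M')$ is the number of elements and unordered pairs on which $M$ and $M'$ differ. The number of atoms on which they differ lies between $d(M,M')$ and $O(d(M,M'))$.

A \emph{word} maps a subset of $[n]$ to a finite alphabet. The elements with a given letter form a \emph{class}, and the vector of class sizes is the \emph{configuration}. The \emph{rank} of an element is its position in its class. Between two words with the same configuration there is a unique bijection that preserves letters and ranks. We call it the \emph{frame}.

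Let $q\ge1$ bound the quantifier depth of $\Gamma$, and let $K\geq 1$ bound its counting thresholds. Put $\tp^0(v)=M(v,v)$. Let $\tp^{i+1}(v)$ consist of $\tp^i(v)$ and the numbers
\[
\min\bigl\{K,\ |\{u\ne v: M(v,u)=\pi,\ \tp^i(u)=s\}|\bigr\}
\]
for all $\pi$ and $s$. By induction, the truth of a formula of depth at most $i$ at $(v,u)$ is determined by $\tp^i(v)$, $\tp^i(u)$ and $M(v,u)$. Hence $\tp^q(v)$, for any single $v$, determines whether $M\models\Gamma$.

Let $T$ be the finite set of values of $\tp^q$ in finite models of $\Gamma$. The \emph{cell} $C(t)$ of a word $t:[n]\to T$ is the set of structures with $\tp^q(v)=t(v)$ for all $v$. The nonempty cells partition the models.

\begin{definition}
A \emph{system} consists of a finite alphabet, a \emph{sort} for each letter, a set of \emph{allowed} 2-types for each ordered pair of letters (consistent with reversal), and a \emph{demand} ``$=k$'' or ``$\ge k$'' for each letter $x$, 2-type $\pi$ and sort $s$.

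A \emph{solution} of a word gives every pair an allowed 2-type and meets all demands. That is, for each $v$ with letter $x$, the number of $u\neq v$ of sort $s$ with $M(v,u)=\pi$ satisfies the demand for $(x,\pi,s)$.
\end{definition}

Cells are solution sets of one system. Its alphabet is $T$, the sort of a letter is its depth-$(q-1)$ component, and all 2-types are allowed. A recorded number $k<K$ gives the demand ``$=k$'', and $K$ gives ``$\ge K$''. The 1-types are read off from the letters. Members of $C(t)$ are clearly solutions. Conversely, in a solution $\tp^i(v)$ is the depth-$i$ component of $t(v)$, by induction on $i$, because the numbers at lower depths are capped sums of those at depth $q$.

A 2-type is \emph{free} for two letters if it is allowed and counts towards a demand of the form ``$\ge$'' at both ends. Given a solution, for each element $v$ and each of its demands, with number $k$, we designate $k$ pairs that count towards that demand. These pairs are \emph{essential for $v$}. Each element has at most $\kappa$ essential pairs, for a constant $\kappa\ge1$.

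A pair is \emph{inessential} if it is essential for neither end. Inessential pairs have free 2-types, and they can be given other free 2-types independently of each other.

\begin{lemma}\label{lem:free}
Between two classes, possibly equal, of sizes $r,r'\ge16\kappa$, a solution has at least $rr'/4$ inessential pairs.
\end{lemma}
\begin{proof}
For distinct classes, at most $\kappa(r+r')\le rr'/8$ pairs are essential. Within one class, at least $\binom r2-\kappa r\ge r^2/4$ pairs are inessential.
\end{proof}

\subsection{Branches}

Order the pairs as $(1,2),(1,3),\dots,(1,n),(2,3),\dots$. A \emph{prefix} assigns 2-types to an initial segment of this order. The members of $C(t)$ that agree with it, if there are any, form a \emph{branch}. Extending the prefix by one pair splits the branch into \emph{subbranches}.

Let $(i,j)$ be the first unassigned pair, with $i=n$ if there is none. The \emph{residual word} is defined on $R=\{i,\dots,n\}$. The letter of $v$ records:
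\begin{itemize}
\item $t(v)$;
\item the demands of $v$, lowered by its pairs with $1,\dots,i-1$, where a lower bound stops at $0$;
\item a status: \emph{pivot} if $v=i$, the assigned 2-type of $(i,v)$ if $i<v<j$, and \emph{pending} if $v\ge j$.
\end{itemize}
Between the pivot and an element of status $\pi$ only $\pi$ is allowed. This defines one finite \emph{residual system}, and the members of a branch correspond to the solutions of its residual word. To test a prefix that completes a row, we keep the old pivot, with no element pending, and move to the next pivot only if that word has a solution.

\section{Configuration Decision and Local Repair}\label{sec:config}

Whether a word has a solution depends only on its configuration. To decide this we use the following result.

\begin{theorem}[Kopczy\'nski and Tan~\cite{kt}]\label{thm:kt}
For a \ctwo sentence with unary predicates $Q_1,\dots,Q_r$, the set of vectors $(|Q_1|,\dots,|Q_r|)$ that occur in its finite models is effectively definable in Presburger arithmetic.
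\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:quad}]
The set $T$ is computable, since each value of $\tp^q$ is defined by a \ctwo formula and Theorem~\ref{thm:kt} decides finite satisfiability. The solutions of a system are described by a \ctwo sentence with one unary predicate per letter, so its solvable configurations are Presburger definable. So is the statement that a configuration becomes solvable after adding a given number of elements. After quantifier elimination, both tests take constant time.

Now backtrack as in~\cite{meng}. Choose $t(1),\dots,t(n)$ and then the 2-types in order, keeping a choice only if it passes the corresponding test. The search has no dead ends and reaches each model once. Updating or restoring the configuration costs $O(1)$ per choice and $O(n)$ per new pivot. Hence a path from the root to a leaf costs $O(n^2)$ time and space in either direction.
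\end{proof}

Theorem~\ref{thm:main} needs more information, which we obtain by the dynamic program of~\cite{zou}.

\begin{lemma}\label{lem:dp}
In polynomial time one can compute the size of a branch and, for two nonempty cells, a closest pair of their members.
\end{lemma}
\begin{proof}
The number of solutions of a residual word depends only on its configuration. Assigning one pending pair, or removing a finished pivot, gives an acyclic recurrence on polynomially many configurations. For the second claim, run the recurrence on two solutions at once, with pairs of letters as the alphabet, and minimize the number of disagreements instead of counting.
\end{proof}

The next statement says that one pair of a solution can be changed to any feasible value at constant cost.

\begin{proposition}[Repair]\label{prop:repair}
For every system there is a constant $c\ge1$ with the following property. If $M$ and $M'$ solve the same word and $e$ is a pair, then some solution $M''$ has $M''(e)=M'(e)$ and $d(M,M'')\le c$.
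\end{proposition}

The idea is to take a sequence of counterexamples and transplant the first into a much larger one. The proof is in the appendix.

Let $c$ serve for both the cell system and the residual system. By repairing the first pair of disagreement repeatedly, we see that \emph{every branch is connected by steps of length at most $c$}.

An element is \emph{active} in a cell if it lies in a pair on which the members of the cell do not all agree. By symmetry, each class is entirely active or entirely inactive.

\begin{lemma}\label{lem:ball}
Suppose a cell has $m$ active elements. Then each member has at least $(m+1)/(2c)$ members within distance $c$. Every permutation of an inactive class fixes every member.
\end{lemma}
\begin{proof}
For each active element, Proposition~\ref{prop:repair} gives a member within distance $c$ that differs from the given one on a pair containing that element. Each such member serves at most $2c$ elements. Together with the given member, this makes at least $1+m/(2c)$ members.

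A permutation of an inactive class maps members to members and affects only pairs on which all members agree.
\end{proof}

\section{A Tree of Cells}\label{sec:tree}

\subsection{A Working Example}

Consider graphs with at most one marked vertex $z$. If $z$ exists, the graph must be complete bipartite between the neighbors of $z$ and the other vertices. This is expressible in \ctwo. We can unmark $z$ and then delete edges one at a time, so the models are connected by single changes.

The unmarked graphs in which every vertex has at least $K$ neighbors and $K$ non-neighbors form one huge cell. The marked graphs form exponentially many cells with one member each. Each of these must be visited at a moment when the enumeration is close to the right bipartite graph. The word of the huge cell says nothing about the bipartition, and there is no time to inspect each member. This section and the next deal with such situations.

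\subsection{Orbits}

Fix a word $t_0$ with a nonempty cell; if there is none, there are no models. From now on the letter of $v$ also carries the label $t_0(v)$, which the demands ignore, and we consider only words with nonempty cells. Let $\Lambda$ be the resulting residual alphabet.

An \emph{orbit} is the set of all words with a given configuration. There are polynomially many orbits. Two words in the same orbit differ by a permutation that preserves $t_0$, and $t_0$ is alone in its orbit.

The distance between two orbits is the least distance between members of their cells. We compute it by Lemma~\ref{lem:dp}, trying every configuration of a pair of words. Take a minimum spanning tree of the orbits, rooted at $\{t_0\}$. Let $b$ be its largest edge length, or $1$ if it has no edges. An optimal listing of the models connects all orbits, so
\begin{equation}\label{eq:b}
b\le b_\Gamma(n).
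\end{equation}
Section~\ref{sec:locate} will modify this tree slightly, and its edges will keep length at most $\beta=2b+4c$.

\subsection{Bridges}

For each edge of the orbit tree we fix a close pair of models with a simple shape.

\begin{proposition}\label{prop:bridge}
There are a constant $L\ge2$ and a bound $E=O(b)$ with the following property. Given members of $C(t^*)$ and $C(t)$ at distance at most $\beta$, one can compute in polynomial time $N\in C(t^*)$ and $N'\in C(t)$ that are no farther apart, a set of \emph{special} elements, and a word $w_0$ over at most $L$ \emph{joint letters}, such that:
\begin{enumerate}
\item Each special element has a joint letter of its own. The joint letter of any other $v$ records exactly its \emph{parent letter} $t^*(v)$, its \emph{child letter} $t(v)$, the values $N(v,z)$ for special $z$, and whether $v$ is \emph{touched}, meaning that its rows in $N$ and $N'$ differ.
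\item There is an array, the \emph{pattern}, that is constant between any two distinct joint classes. On the pairs inside a joint class it is either constant or \emph{twisted}. In a twisted class of size $m\ge2$ there are 2-types $\pi\ne\bar\pi$, both free for the parent letter with itself, and the pair with ranks $r<r'$ has type $\pi$ if $r'-r\le m/2$ and $\bar\pi$ otherwise.
\item $N$ agrees with the pattern on the diagonal and on all pairs containing a special element. Call a pair of non-special elements \emph{plain} if $N$ agrees with the pattern on it and its 2-type is free for the parent letters. Each element lies in at most $E$ pairs of non-special elements that are not plain.
\end{enumerate}
\end{proposition}

The proof is in the appendix. Twisted classes are needed because a sentence may force a tournament.

We apply the proposition to each edge, with $t^*$ in the parent orbit and $t$ in the child orbit, and call the result a \emph{bridge}. Special elements also have parent and child letters, and at most $2\beta$ elements are touched. For a word $w$ with the configuration of $w_0$, let $\exit(w)$ and $\entry(w)$ be the images of $N$ and $N'$ under the frame from $w_0$ to $w$.

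Next we group the joint letters whose elements have similar rows. Let $\delta(u,v)$ be the Hamming distance between the rows of $u$ and $v$ in $N$. Put
\begin{align*}
\lambda&=\max\{16\kappa,\ \lceil 8|\Lambda|\log_2L\rceil\},\\
\theta_0&=2E+4+2c+L+\lambda|\Lambda|.
\end{align*}

\begin{lemma}\label{lem:groups}
For each bridge one can compute $\theta\geq\theta_0$ with $\theta=O(b)$, and a partition of the joint letters into \emph{groups}, such that:
\begin{enumerate}
\item The letters of a group have the same parent letter. Elements with the same parent letter and $\delta\le\theta$ lie in the same group. In a group with at least two letters, $\delta\le6L\theta$ throughout.
\item Let $w$ have the configuration of $w_0$, and let $U\subseteq[n]$ meet each twisted class of $w$ in an initial segment. For each $v\in U$, take any vector within distance $\theta$ of the row of $v$ in $\exit(w)$. Join two elements of $U$ if they have the same parent letter and their vectors are within $(6L+2)\theta$. Then the components of this graph are the nonempty intersections of the groups with $U$.
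\end{enumerate}
\end{lemma}
\begin{proof}
Each row of $N$ differs from its pattern row in at most $E$ places. In the pattern, two rows of an untwisted class differ in at most $2$ places, and two consecutive rows of a twisted class differ in at most $4$.

For a threshold $\vartheta\ge\theta_0$, join two elements if they have the same parent letter and $\delta\le\vartheta$. Each joint class is then connected, so there are at most $L$ components. Hence two consecutive thresholds among $\theta_0(6L+5)^j$, $0\le j\le L$, give the same components. Let $\theta$ be the smaller one, and let the groups be these components. Elements of different groups with the same parent letter have $\delta>(6L+5)\theta$.

Consider a twisted class of size $m$ in a group with at least two letters. Some $u$ in the class and some $v$ outside it have $\delta(u,v)\le\theta$. On the class, the pattern row of $v$ is constant, whereas that of $u$ contains each of $\pi$ and $\bar\pi$ at least $m/2-1$ times. So $m/2-1-2E\le\theta$. This gives $m\le4\theta$, and the class has diameter at most $m+2E\le5\theta$. Untwisted classes have diameter at most $\theta$. Thus every group has diameter at most $6L\theta$, unless it is a single twisted class. This proves (1).

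In (2), replacing rows by vectors changes distances by at most $2\theta$. So no edge joins different groups, and a group of diameter at most $6L\theta$ gives a clique. In a single twisted class, consecutive elements of $U$ are joined.
\end{proof}

\subsection{Parents and Children}

Fix a linear order on the letters of words. Order the joint letters of each bridge linearly, comparing child letters first.

Consider a non-root orbit and the bridge to its parent. Two distinct letters $a<a'$ are \emph{swappable} if they are the child letters of two joint letters in one group. In that case, fix elements $u$ and $v$ of those two joint classes of $w_0$, with child letters $a$ and $a'$ respectively. They have the same $t_0$-label. Their rows in $N'$ differ in at most $6L\theta+2\beta$ places, so transposing them moves $N'$ by distance $O(b)$.

A position $i$ of a word $t$ in this orbit is \emph{bad} if a later position carries a smaller letter that is swappable with $t(i)$. The word is \emph{terminal} if it has no bad position. We now give $t$ a parent $t^*$, an \emph{entry model} in $C(t)$, and an \emph{exit model} in $C(t^*)$.

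\emph{Swap child.} Suppose $t$ is not terminal. Let $i$ be its first bad position and $a'=t(i)$. Let $j$ be the last position whose letter is smaller than and swappable with $a'$, and let $a=t(j)$. Then $i$ is first in its class and $j$ is last in its class. The parent $t^*$ is obtained by exchanging these two letters, and it lies in the same orbit.

Let $\sigma$ map the child word of $w_0$ to $t$, with $u\mapsto j$ and $v\mapsto i$, increasingly on the rest of each class. The entry model is $\sigma N'$. The exit model is its image under the transposition $(i\,j)$.

\emph{Bridge child.} Suppose $t$ is terminal. Its \emph{sorted refinement} is the unique word $w$ with the configuration of $w_0$ whose child letters spell $t$ and whose joint letters increase along each class of $t$. The parent letters of $w$ spell $t^*$. The entry and exit models are $\entry(w)$ and $\exit(w)$.

In both cases the entry and exit models are at distance $O(b)$. A swap reduces the number of inversions of the word, and a bridge leads to the parent orbit. So we have defined a tree of polynomial depth on all words, rooted at $t_0$.

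\begin{lemma}\label{lem:swap}
The swap children of a word $t^*$ in a non-root orbit arise by exchanging the letters at positions $i$ and $j$, where:
\begin{itemize}
\item $a=t^*(i)$ and $a'=t^*(j)$ are swappable and $a<a'$;
\item no position before $i$ is bad in $t^*$;
\item $j$ lies after all positions of $t^*$ whose letter is smaller than and swappable with $a'$.
\end{itemize}
For fixed $a$ and $a'$, these pairs $(i,j)$ form the product of an initial segment of the class of $a$ and a final segment of the class of $a'$.
\end{lemma}
\begin{proof}
The third condition implies $i<j$. For $i<j$, the exchange changes neither the letter of a position before $i$ nor the set of letters after that position. Hence it does not change which of those positions are bad. After the exchange, $i$ is bad. So the parent rule selects $i$ exactly under the second condition, and it then selects $j$ exactly under the third.
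\end{proof}

\begin{definition}
A \emph{proposal} of a bridge for a word $t^*$ in its parent orbit is a word $w$ with the configuration of $w_0$ whose parent letters spell $t^*$ and whose joint letters increase along each group. Its exit model is $\exit(w)$. It is \emph{accepted} if its child letters spell a terminal word of which $w$ is the sorted refinement.
\end{definition}

The bridge children of $t^*$ correspond bijectively to its accepted proposals. To see this, let $w$ be the sorted refinement of a terminal word, and take two joint letters in one group. If their child letters agree, they occur in order because $w$ is sorted. Otherwise their child letters are swappable, and they occur in order because the word is terminal. So $w$ is a proposal. Note also that a proposal is determined by the group of each element.

\section{Locating the Children}\label{sec:locate}

Let $P\ge2$ be a power of $n$, to be chosen in Section~\ref{sec:delay}. A branch is \emph{light} if it has fewer than $P$ members and \emph{heavy} otherwise. A cell is \emph{small} if it is light and \emph{large} otherwise.

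\subsection{Proposals in a Light Branch}

The next lemma finds the relevant proposals in much less time than it would take to inspect $P$ models.

\begin{lemma}\label{lem:parse}
Given a bridge and a light branch $Y$ of $C(t^*)$, the proposals with exit model in $Y$ can be listed in time $\sqrt P\,n^{O(1)}$. The exponent does not depend on $P$.
\end{lemma}
\begin{proof}
Let $R$ be the domain of the residual word. Call a pair in $R$ \emph{open} if at least two 2-types are free for it in the residual system. Call an element of $R$ \emph{ambiguous} if its residual class has fewer than $\lambda$ elements, or if it has open pairs to a residual class with at least $\lambda$ elements.

Suppose classes of sizes $r,r'\ge\lambda$ are joined by open pairs. Lemma~\ref{lem:free} gives $2^{rr'/4}\le|Y|<P$, so $r<4\log_2P/\lambda$. Hence at most $|\Lambda|(\lambda+4\log_2P/\lambda)$ elements are ambiguous. By the choice of $\lambda$, there are $O(\sqrt P)$ ways to assign groups to them.

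We \emph{predict} an array from the prefix. On the diagonal and on assigned pairs we use the known values. On every other pair we use a free 2-type if there is one, and any 2-type otherwise.

Let $w$ be a proposal with $\exit(w)\in Y$, and let $U$ be the set of elements that are neither ambiguous nor special in $w$. The prediction is correct on each plain pair that is not open, because the actual 2-type of such a pair is either assigned or the only free one. So the predicted row of $v\in U$ can be wrong only at special elements, at pairs that are not plain, and at open pairs. These are at most $L+E+\lambda|\Lambda|\le\theta$ places.

Every element of $R$ in a twisted class is ambiguous. Indeed, if its residual class has at least $\lambda$ elements, then $\pi$ and $\bar\pi$ are both free inside that class. Thus $U$ meets each twisted class in an initial segment, namely its part outside $R$. By Lemma~\ref{lem:groups}(2), the predicted rows determine the partition of $U$ into groups.

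We therefore try all choices of the special elements, of the groups of the special and ambiguous elements, and of the names of the components on $U$. There are $\sqrt P\,n^{O(1)}$ choices, and each determines at most one proposal. We test each in polynomial time and remove duplicates with a trie.
\end{proof}

\subsection{Proposals of a Small Cell}

A small cell may have only one member, so it cannot pay for a polynomial search. We precompute its proposals by Lemma~\ref{lem:parse}, for one word per orbit, and transport them by frames. To keep their number low, we adjust the orbit tree.

\begin{lemma}\label{lem:pack}
The orbit tree can be modified in polynomial time, keeping all edge lengths at most $\beta$, so that every small cell $C$ with $m$ active elements has $O(|C|/(m+1))$ proposals over all bridges together.
\end{lemma}
\begin{proof}
First consider proposals of one bridge whose exit models are pairwise within distance $2c\le\theta$. Apply Lemma~\ref{lem:groups}(2) with $U=[n]$, using the rows of one of these models as the vectors. It shows that all these proposals induce the same partition of $[n]$ into groups. Hence there are at most $L!$ of them.

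Now build the bridges of the original tree, and consider an orbit of small cells. Say that two bridges to its children \emph{interfere} if they have proposals, for the same word, with exit models within distance $2c$. Retain a maximal set of pairwise non-interfering bridges. Assign every other bridge to a retained bridge with which it interferes.

Let $J_1,\dots,J_k$ be assigned to $J_0$. For a fixed word, the exit models of the proposals of $J_0$ are images of one another under permutations that preserve the word. So each of the child orbits of $J_0,\dots,J_k$ has a model within $b+2c$ of one fixed exit model of $J_0$. These orbits are therefore within $\beta$ of each other.

For $1\le i\le k$, hang the child orbit of $J_i$ below that of $J_{i-1}$, and build a bridge for the new edge. Doing this for all orbits of small cells gives a tree in which each orbit has gained at most one new bridge to a child.

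In the new tree, a member of $C$ is within distance $c$ of the exit models of at most $L!$ proposals of retained bridges, and of at most $L!$ proposals of the new bridge. By Lemma~\ref{lem:ball}, there are at most $2L!\,|C|\cdot 2c/(m+1)$ proposals.
\end{proof}

From now on, parents and children refer to the modified tree.

\section{The Enumeration Algorithm}\label{sec:alg}

\subsection{A Walk Through All Models}

Algorithm~\ref{alg:walk} edits a private working model. Each edit is a \emph{move}. The algorithm also keeps a sorted doubly linked list of each class of the current word. It starts with $\textsc{Cell}(t_0)$ at any member of $C(t_0)$, and every call restores the model and the lists that it found.

\begin{algorithm}[t]
\caption{Walk through the models}\label{alg:walk}
\begin{algorithmic}[1]
\Function{Cell}{$t$}
  \If{$C(t)$ is small} \Call{Light}{$t,C(t)$}
  \Else\ \Call{Heavy}{$t,C(t)$}
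  \EndIf
\EndFunction
\Function{Heavy}{$t,Y$}
  \For{each subbranch $Y'$ of $Y$}
    \State if not in $Y'$, move into $Y'$ by distance $\le c$
    \If{$Y'$ is heavy} \Call{Heavy}{$t,Y'$}
    \Else\ \Call{Light}{$t,Y'$}
    \EndIf
    \State undo the move, if any
  \EndFor
\EndFunction
\Function{Light}{$t,Y$}
  \State walk depth first on the stored spanning tree of $Y$
  \For{each member $M$, when first reached}
    \For{each child $t'$ of $t$ with exit model $M$}
      \State move to the entry model of $t'$
      \State \Call{Cell}{$t'$}; undo the move
    \EndFor
  \EndFor
\EndFunction
\end{algorithmic}
\end{algorithm}

The stored spanning trees have edges of length at most $c$. Such trees exist because branches are connected. We need one for each residual configuration with fewer than $P$ solutions, and frames transport it to all light branches with that configuration. There are polynomially many such configurations. Their solutions can be listed by backtracking with Lemma~\ref{lem:dp}, so all the trees are computed in polynomial time.

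Every cell is entered once, and each large cell is partitioned into the light subbranches of its heavy branches. Hence the moves form a depth-first traversal of a spanning tree of all models, and each move has length $O(b)$. The recursion has polynomial depth, and the space is polynomial.

For the analysis, a \emph{task} is either the visit of a small cell or a call of \textsc{Heavy}, including its calls of \textsc{Light}. The \emph{own time} of a task excludes the tasks nested in it.

\subsection{Heavy Branches}

\begin{lemma}\label{lem:heavy}
There is a constant $h$, independent of $P$, such that the own time of $\textsc{Heavy}(t,Y)$ is $O(\sqrt P\,n^h+\sum|Y'|)$. The sum ranges over the light subbranches $Y'$ of $Y$.
\end{lemma}
\begin{proof}
There are at most $|B|$ subbranches, and their sizes are given by Lemma~\ref{lem:dp}. A move into one of them exists by Proposition~\ref{prop:repair}, and exhaustive search finds it in time $n^{O(c)}$.

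For a light subbranch $Y'$, we list the children of $t$ with exit model in $Y'$. There are at most $n^2$ swap children to check. For bridge children we apply Lemma~\ref{lem:parse} to each of the polynomially many bridges and test acceptance.

We compute the frame of $Y'$. Using a precomputed trie of the solutions, we find the working model and these exit models in the stored tree. The walk on that tree then costs $O(|Y'|)$.

For each of the $\sqrt P\,n^{O(1)}$ children, we compute the entry model and the class lists from scratch, and restore the old ones afterwards. None of these exponents depends on $P$.
\end{proof}

\subsection{Small Cells}

\begin{lemma}\label{lem:small}
The visit of a small cell $C=C(t)$ with $m$ active elements and $k$ swap children has own time $O(b|C|+(m+b)k)$.
\end{lemma}
\begin{proof}
For one word of the orbit we precompute the active classes, a numbering of the members, the spanning tree, and the proposals attached to each member. Elements are named by class and rank, so frames make these data valid for the whole orbit.

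The number of the entry model is also precomputed. For a bridge child it depends only on the orbit. For a swap child it depends only on the orbit and on $(a,a')$, because the two exchanged positions are at the ends of their classes.

On entry we copy the active classes into arrays, in time $O(m+1)$, which is $O(|C|)$ by Lemma~\ref{lem:ball}. Edges of the spanning tree involve only active elements, so each takes constant time.

\emph{Swap children.} The first bad position and the bound on $j$ in Lemma~\ref{lem:swap} are determined by the ends of the lists. So we can list all pairs $(i,j)$ in time $O(k+1)$.

The exit model depends only on $a$, $a'$ and the ranks of $i$ and $j$. By Lemma~\ref{lem:ball}, a rank in an inactive class is irrelevant. A precomputed table gives the number of the exit model, and we distribute the pairs into $|C|$ buckets accordingly.

To enter the child we transpose $i$ and $j$ in the working model, so we must find the $O(b)$ places where their rows differ. We inspect $i$, $j$ and all active elements. In each inactive class we inspect one element other than $i$ and $j$. By Lemma~\ref{lem:ball}, the rows differ either at all such elements of the class or at none, and we run through the class only in the first case. This takes time $O(m+b)$.

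Finally, $i$ goes to the front of its new list and $j$ to the back of its new list.

\emph{Proposals.} For each proposal we have stored the joint letters of the active elements. Consider an inactive class. Transposing two of its elements fixes the exit model, so their rows differ in at most two places. By Lemma~\ref{lem:groups}(1), the class lies in one group. Its joint classes are therefore consecutive segments of its list.

If two of its elements are untouched and non-special, their transposition also fixes the entry model. They then have the same child letter, and hence the same joint letter. So all segments except at most one consist of touched or special elements and have total length $O(b)$. We cut these segments off from the two ends of the list.

In time $O(m+b)$ we thus obtain a sorted list of every joint class, and arrays for the touched classes. Acceptance is decided by $O(1)$ comparisons between the ends of these lists. If the proposal is accepted, concatenating them gives the sorted class lists of the child. The move changes only entries between touched elements, and it is stored in terms of joint letters and ranks.

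All of this can be undone in the same time. By Lemma~\ref{lem:pack}, the proposals cost $O((m+b)|C|/(m+1))=O(b|C|)$ in total.
\end{proof}

A swap child lies in the same orbit as its parent, so its cell is also small and has size $|C|$. Since $m+b=O(b|C|)$, we can charge the term $(m+b)k$ to the swap children, at a rate of $O(b)$ per member.

\subsection{The Delay}\label{sec:delay}

Choose $P=n^{2h+4}$, with $h$ from Lemma~\ref{lem:heavy}.

\begin{lemma}\label{lem:window}
Any stretch of the execution that contains $k$ moves takes time $O(b(k+1))+n^{O(1)}$.
\end{lemma}
\begin{proof}
A task that overlaps the stretch without being contained in it is running at its beginning or at its end. There are polynomially many such tasks, and each has polynomial own time.

Now consider the contained tasks. The stretch visits at most $k+1$ models. The small cells of these tasks, and the light subbranches of their heavy branches, are disjoint sets of visited models. The swap children of a contained small cell are contained as well. So Lemmas~\ref{lem:heavy} and~\ref{lem:small} give a total of $O(b(k+1))$, plus $O(\sqrt P\,n^h)$ for each contained heavy branch.

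Each contained heavy branch includes a heavy branch with no heavy subbranch, which is also contained. These last branches are disjoint, and each consists of at least $P$ visited models. Each lies in at most $n^2$ heavy branches. Hence at most $n^2(k+1)/P$ heavy branches are contained, and their extra cost is $O((k+1)n^{h+2}/\sqrt P)=O(k+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The outputs of an in-place algorithm form a listing of the models. If there are at least two, some step overwrites at least $b_\Gamma(n)$ registers. This is the lower bound.

For the upper bound we use the alternating rule of~\cite{sekanina,karaganis,uno}. A model at even depth of the spanning tree is reported when the walk first enters it. A model at odd depth is reported when the walk finally leaves it.

Each model is reported once. At most three moves separate consecutive reports, because a descent to odd depth and an ascent to odd depth are each followed by a report either before or right after the next move. So each report can be given as a list of $O(b)$ register writes.

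Let $Q$ be a polynomial in $n$ that bounds the additive term in Lemma~\ref{lem:window}. Any $Q$ consecutive reports are then produced in time $O(bQ)$. During preprocessing we build all tables, write the first model, and store the next $Q$ reports in a buffer.

Afterwards, for each output we apply one stored report to the output registers and run the walk for $O(b)$ further steps, filling a second buffer with the following $Q$ reports. The second buffer is ready when the first is exhausted, and the two then exchange roles. The delay is $O(b)$, which is $O(b_\Gamma(n))$ by~\eqref{eq:b}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:const}]
The equivalence follows from Theorem~\ref{thm:main}. Each of the two graph families is the solution set of a one-letter system, with demand ``$=k$'' or ``$\ge k$'' for edges and ``$\ge0$'' for non-edges. Such a set is connected by steps of constant length, by Proposition~\ref{prop:repair} for its residual system. The alternating rule on a spanning tree shows that $b_\Gamma$ is bounded.
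\end{proof}

\section{Conclusion and Discussion}

For \ctwo, the optimal delay of in-place model enumeration equals the change complexity up to a constant factor. The proof also shows that $b\le b_\Gamma(n)=O(b)$. So this optimum can be approximated within a constant factor in polynomial time, although it is defined by a minimum over all orders of a typically exponential set.

Theorem~\ref{thm:main} has two limitations that Theorem~\ref{thm:quad} does not share. The degree of its preprocessing time and space depends on $\Gamma$. Also, our proof of Proposition~\ref{prop:repair} gives no explicit value of $c$, so we obtain an algorithm for each sentence but not a procedure that constructs it from the sentence. We do not know whether optimal delay is possible after $O(n^2)$ preprocessing.

We also leave open which growth rates $b_\Gamma$ can have, and whether the theorem extends to modulo counting quantifiers. For those quantifiers, inessential pairs can no longer be changed one at a time.

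\begin{thebibliography}{99}
\bibitem{meng} Q.~Meng, J.~Pu, H.~Niu, Y.~Wang, Y.~Wang, and O.~Ku\v{z}elka, ``Model enumeration of two-variable logic with quadratic delay complexity,'' arXiv:2505.19648, 2025.
\bibitem{ehrlich} G.~Ehrlich, ``Loopless algorithms for generating permutations, combinations, and other combinatorial configurations,'' \emph{J. ACM}, vol.~20, 1973.
\bibitem{mutze} T.~M\"utze, ``Combinatorial Gray codes---an updated survey,'' arXiv:2202.01280.
\bibitem{beame} P.~Beame, G.~Van den Broeck, E.~Gribkoff, and D.~Suciu, ``Symmetric weighted first-order model counting,'' in \emph{PODS}, 2015.
\bibitem{kuzelka} O.~Ku\v{z}elka, ``Weighted first-order model counting in the two-variable fragment with counting quantifiers,'' \emph{J. Artif. Intell. Res.}, vol.~70, 2021.
\bibitem{sun} S.~Sun, A.~Klipfel, O.~Ku\v{z}elka, Y.~Wang, and Y.~Chang, ``A fast model counting algorithm for two-variable logic with counting and modulo counting quantifiers,'' arXiv:2605.03391, 2026.
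\bibitem{wang} Y.~Wang, J.~Pu, Y.~Wang, and O.~Ku\v{z}elka, ``Lifted algorithms for symmetric weighted first-order model sampling,'' \emph{Artif. Intell.}, 2024.
\bibitem{zou} K.~Zou, V.~K\r{u}la, Y.~Wang, Y.~Wang, Y.~Chang, and O.~Ku\v{z}elka, ``Practical lifted sampling for two-variable logic with counting quantifiers,'' arXiv:2612.16091, 2026.
\bibitem{kt} E.~Kopczy\'nski and T.~Tan, ``Regular graphs and the spectra of two-variable logic with counting,'' \emph{SIAM J. Comput.}, vol.~44, 2015; arXiv:1304.0829.
\bibitem{am} A.~Amarilli and M.~Monet, ``Enumerating regular languages with bounded delay,'' in \emph{STACS}, 2023.
\bibitem{by} J.~S. Baggett and H.~Yan, ``Interchange graphs of (0,1)-matrices are maximally Hamiltonian,'' arXiv:2607.13165, 2026.
\bibitem{baggett} J.~S. Baggett, ``Maximal Hamiltonicity of realization graphs of degree sequences,'' arXiv:2609.08007, 2026.
\bibitem{af} D.~Avis and K.~Fukuda, ``Reverse search for enumeration,'' \emph{Discrete Appl. Math.}, vol.~65, 1996.
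\bibitem{four} V.~L. Arlazarov, E.~A. Dinic, M.~A. Kronrod, and I.~A. Farad\v{z}ev, ``On economical construction of the transitive closure of a directed graph,'' \emph{Soviet Math. Dokl.}, vol.~11, 1970.
\bibitem{sekanina} M.~Sekanina, ``On an ordering of the set of vertices of a connected graph,'' \emph{Publ. Fac. Sci. Univ. Brno}, no.~412, 1960.
\bibitem{karaganis} J.~J. Karaganis, ``On the cube of a graph,'' \emph{Canad. Math. Bull.}, vol.~11, 1968.
\bibitem{uno} T.~Uno, ``Two general methods to reduce delay and change of enumeration algorithms,'' Tech. Rep. NII-2003-004E, 2003.
\bibitem{ds} P.~Diaconis and B.~Sturmfels, ``Algebraic algorithms for sampling from conditional distributions,'' \emph{Ann. Statist.}, vol.~26, 1998.
\bibitem{gkv} E.~Gr\"adel, P.~G. Kolaitis, and M.~Y. Vardi, ``On the decision problem for two-variable first-order logic,'' \emph{Bull. Symb. Log.}, vol.~3, 1997.
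\end{thebibliography}

\section*{Appendix}

\subsection{Proof of Proposition~\ref{prop:repair}}

Suppose the statement fails. Then for each $k$ there are solutions $M_k,M'_k$ of a word $w_k$ and a pair $e_k$ such that no solution within distance $k$ of $M_k$ agrees with $M'_k$ on $e_k$. This property survives passing to a subsequence and renumbering.

\emph{Normalizing the sequence.} Splitting a letter into copies does not change the solutions, so we give the two ends of $e_k$ letters of their own. Pass to a subsequence in which $M'_k(e_k)$ is constant and each class size is constant or tends to infinity.

Borrowing a term from~\cite{gkv}, call the elements of the classes of constant size \emph{kings}. Give each king its own letter, and use these letters to identify the kings for all $k$. By Lemma~\ref{lem:free}, any two non-king letters, equal or not, have a free 2-type.

Designate essential pairs in $M_k$. A \emph{bond} is a pair of non-kings that is essential for both ends. Seen from $v$, the bond $(v,u)$ has \emph{kind} $(w_k(v),M_k(v,u),w_k(u))$. Seen from $u$ it has the reverse kind.

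The \emph{profile} of a non-king records its letter, its 2-type with each king, whether each of these pairs is essential for the king, and its number of bonds of each kind. There are finitely many profiles. Pass to a subsequence in which the number of elements of each profile is constant or strictly increasing. In the second case the profile is \emph{growing}.

Take $k$ large and put $M=M_k$. Let $W$ consist of the kings and, for each profile, as many elements as have that profile in $M_1$. Identify $W$ with the domain of $M_1$, preserving kings and profiles. All elements outside $W$ have growing profiles.

\emph{Transplanting.} Change $M$ as follows.
\begin{enumerate}
\item Inside $W$, install $M'_1$.
\item Give a free 2-type to every pair $(v,u)$ that is essential for $v$, where $v\in W$ is a non-king and $u\notin W$.
\end{enumerate}
No pair from a king to an element outside $W$ is essential for the king. Indeed, a profile recording such a pair has at most $\kappa$ elements and is not growing.

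So every pair leaving $W$ now counts towards a ``$\ge$'' demand at its end in $W$. Since $M'_1$ is a solution, all demands in $W$ are met. The pair $e_k$ consists of kings and has the required 2-type.

An element outside $W$ has lost an essential pair only where a bond was cut. Call each such loss a \emph{loose end}, with the kind of the bond as seen from that element.

In both $M$ and $M_1$, a kind and its reverse have equally many bond ends, and a kind that is its own reverse has an even number. By the choice of $W$, the same holds for the bond ends outside $W$. Removing the bonds that lie entirely outside $W$ preserves this property. Hence the at most $\kappa|W|$ loose ends can be matched into couples of mutually reverse kinds.

\emph{Repairing a couple.} Let $u$ have a loose end of kind $(x,\pi,y)$, matched with a loose end at $u'$. Possibly $u=u'$. The profile of $u$ is growing, and each element has at most $\kappa$ bonds. So, for large $k$, $M$ has as many disjoint bonds of this kind as we wish.

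Choose $r=4\kappa+1$ disjoint such bonds, $r$ further elements with letter $x$, and $r$ further elements with letter $y$. Choose all of them to avoid a set of bounded size, namely $W$, the elements with loose ends, the elements used for earlier couples, and the other ends of the pairs essential for $u$ or $u'$.

Consider the $r^3$ triples consisting of a chosen bond $(p,p')$, a chosen element $z$ with letter $x$, and a chosen element $z'$ with letter $y$. Here $p$ has letter $x$ and $p'$ has letter $y$. In at most $4\kappa r^2$ triples, one of $(z,p')$ and $(p,z')$ is essential for one of its ends. So in some triple both pairs are inessential. For that triple:
\begin{itemize}
\item give $(z,p')$ the old 2-type of $(u,p')$, and give $(u,p')$ the 2-type $\pi$;
\item give $(p,z')$ the old 2-type of $(p,u')$, and give $(p,u')$ the 2-type $\pi$;
\item give $(p,p')$ a free 2-type.
\end{itemize}

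All these 2-types are allowed, since $u,z,p$ have the same letter, and so do $u',z',p'$. The counts at $p$ and $p'$ change only by the replacement of an inessential pair with a free one. The element $u$ loses a pair that was not essential for it and regains its missing pair, and likewise $u'$.

The element $z$ loses an inessential pair. It gains a 2-type that counted towards a ``$\ge$'' demand at $u$, and hence does so at $z$. The same holds for $z'$.

After all couples are repaired we have a solution that agrees with $M'_k$ on $e_k$. Its distance from $M_k$ is at most $|W|^2+6\kappa|W|$. This bound does not depend on $k$, which is a contradiction for large $k$. \qed

\subsection{Proof of Proposition~\ref{prop:bridge}}

Start with the given models as $N$ and $N'$, and designate essential pairs in both. An element \emph{holds} a pair if the pair is essential for it in $N$ or in $N'$. Each element holds at most $2\kappa$ pairs.

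A pair is \emph{idle} if neither end holds it and $N$ and $N'$ agree on it. Its 2-type is then free in both models, and it can be replaced in both by any 2-type that is free in both. All our changes are made in both models, on pairs where they agree. So the distance and the touched elements stay the same.

\emph{Redirecting held pairs.} Partition the elements into \emph{coarse classes} by $(t^*(v),t(v))$. Declare $2\kappa$ elements of each coarse class special, or all of them if there are fewer. Call a non-special element \emph{exceptional} if it is touched or lies in a pair held by a special element. There are $O(b)$ exceptional elements.

Suppose $u$ is neither special nor exceptional, and it holds a pair $(u,v)$ whose other end $v$ is non-special and does not hold it. The coarse class of $v$ has $2\kappa$ special elements, and $u$ holds at most $2\kappa-1$ other pairs. So $(u,z)$ is idle for one of these special elements $z$. Exchange the 2-types of $(u,v)$ and $(u,z)$ in both models, and let $u$ hold $(u,z)$ instead of $(u,v)$.

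The counts at $u$ are unchanged. Each of $v$ and $z$ loses a pair that it did not hold. Each gains a 2-type that counts towards a ``$\ge$'' demand in both models, because $v$ and $z$ have the same demands. So both models stay in their cells, and $(u,v)$ is now idle. Repeat this step as long as possible.

Afterwards, let $v$ be non-special, and consider its non-idle pairs with non-special elements. The models differ on at most $\beta$ of them, and $v$ holds at most $2\kappa$. All the rest are held by exceptional elements. So there are at most $E=O(b)$ such pairs.

\emph{Installing the pattern.} Define the joint letters as in (1). Their number is bounded by a constant $L$. On the diagonal and on pairs containing a special element, let the pattern equal $N$. By the definition of the letters, it is constant between a special element and any other joint class.

Between two distinct non-special classes, let the pattern be the 2-type of some idle pair between them, or any 2-type if there is no such pair.

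Inside a class, let $\pi$ be the 2-type of some idle pair. Then $\pi$ and $\bar\pi$ are both free in both models. Use the constant pattern $\pi$ if $\pi=\bar\pi$, and the twisted pattern otherwise. If the class contains no idle pair, use any symmetric 2-type.

Finally, overwrite every idle pair of non-special elements with its pattern value, in both models. These values are free in both, so the models stay in their cells and the joint letters are unchanged. All these pairs are now plain, which gives (2) and (3). Every step takes polynomial time. \qed

\end{document}
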